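# Abelian Cycles in the Torelli Group and the Johnson Kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much of the rational homology of the Torelli group and the Johnson kernel of a genus $g$ surface is carried by Abelian subgroups. First, for $g\ge 4k+4$, we determine the span of all Abelian cycles in degree $k$ in the Torelli group. For a surface with one boundary curve, its annihilator is the ideal of twisted Miller–Morita–Mumford classes involving the square of the Euler class, and it is the whole homology group exactly when $k\le 2$. Second, for every $g\ge 3$, we prove that Abelian cycles do not span the top homology of the Johnson kernel. This answers a question of Spiridonov.

## 1 Introduction

This section fixes our conventions. Earlier results are quoted where they are needed.

### 1.1 Surfaces

We fix a closed, connected, oriented surface $\mathbf S$ of genus $g\ge3$, with mapping class group $\mathcal M$ and Torelli group $\mathcal T$. We also fix a disk $\Delta\subset\mathbf S$, and write $\mathcal T^1=\mathcal T^1_g$ for the Torelli group formed from diffeomorphisms and isotopies that fix $\Delta$ pointwise.

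A *reduction system* $\mathfrak E$ is a set of disjoint essential simple closed curves, no two isotopic. Cutting along it gives the compact surface $\mathbf S_{\mathfrak E}$. We write $D_{\mathfrak e}$ for the Dehn twist about $\mathfrak e$. A *multitwist* on $\mathfrak E$ is a product of powers of twists about its curves. A *BP map* is a product $D_{\mathfrak b}D_{\mathfrak b'}^{-1}$, where $\mathfrak b,\mathfrak b'$ are disjoint, homologous and nonseparating.

The *Johnson kernel* $\mathcal K$ is generated by the twists about separating curves. Johnson [10] identified it with the kernel of a surjection
$$\tau\colon\mathcal T\to U=\Lambda^3H_1(\mathbf S;\mathbb Z)\big/\,\omega\wedge H_1(\mathbf S;\mathbb Z),$$
where $\omega$ is the symplectic element. The group $U$ is free Abelian. We have $\tau(D_{\mathfrak b}D_{\mathfrak b'}^{-1})=\pm\,\omega_1\wedge[\mathfrak b]$, where $\omega_1$ is the symplectic element of a maximal one-holed subsurface on one side of $\mathfrak b\cup\mathfrak b'$.

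### 1.2 Homology

Coefficients are rational unless shown otherwise. Commuting elements $f_1,\dots,f_k$ of a group $\Gamma$ define a homomorphism $\mathbb Z^k\to\Gamma$, and the image of the fundamental class is their *Abelian cycle*. The span of these cycles is denoted by
$$\mathrm{Ab}_k(\Gamma)\subseteq H_k(\Gamma).$$
A class in $H^k(\Gamma)$ annihilates $\mathrm{Ab}_k(\Gamma)$ exactly when it restricts to zero on every Abelian subgroup. A *BP cycle* is the Abelian cycle of BP maps about disjoint curves.

Vautaw [14] proved that Abelian subgroups of $\mathcal T$ have rank at most $2g-3$, and that this rank is attained by a group of separating twists. Thus $2g-3$ is the last degree in which $\mathcal T$ or $\mathcal K$ can have a nonzero Abelian cycle.

### 1.3 Surface bundles

The diffeomorphism group of a compact surface of negative Euler characteristic has contractible components [5]. Smooth bundles with such a fiber are therefore classified by their monodromy. In particular, a homomorphism $\Gamma\to\mathcal M$ gives a bundle $\pi\colon E\to B\Gamma$ with fiber $\mathbf S$. We write $e\in H^2(E)$ for the Euler class of its vertical tangent bundle.

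Put $H=H^1(\mathbf S)$. Over $B\mathcal T^1$, the center of $\Delta$ gives a section, and each $v\in H$ extends uniquely to a class $\tilde v\in H^1(E)$ vanishing on that section. The *twisted Miller–Morita–Mumford classes*, which go back to Kawazumi, are
$$\kappa_m(v_1,\dots,v_r)=\pi_!(e^m\tilde v_1\cdots\tilde v_r)\in H^{2m+r-2}(\mathcal T^1).$$
They are multilinear and alternating in the $v_i$, and equivariant for $\mathrm{Sp}(2g,\mathbb Z)$; see [11]. Our subscript is the exponent of $e$.

## 2 Reduction Systems and the Euler Class

Let $\mathcal A$ be an Abelian subgroup of $\mathcal T$. It is free Abelian of finite rank. We use the following description, due to Birman, Lubotzky and McCarthy [2] and Ivanov [9], in the form in which it is applied in [14]. There is a reduction system $\mathfrak E$, possibly empty, such that:

* (i) $\mathcal A$ preserves every curve of $\mathfrak E$ with its orientation, and every component of $\mathbf S_{\mathfrak E}$.
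* (ii) The image of $\mathcal A$ in the mapping class group of each component, with boundary not fixed pointwise, is trivial or infinite cyclic. It is trivial for a pair of pants or a one-holed torus.
* (iii) An element with trivial image on every component is a multitwist on $\mathfrak E$.

We call a component *active* if the image in (ii) is nontrivial.

Morita showed that the untwisted classes $\pi_!(e^m)$, $m\ge2$, vanish on amenable subgroups. To handle the twisted classes we need vanishing before integration over the fiber.

**Theorem 2.1** *Let $\mathcal A$ be an Abelian subgroup of $\mathcal T$, and let $E\to B\mathcal A$ be its surface bundle. Then $e^2=0$ in $H^4(E)$. Moreover, $\mathcal A$ lifts to $\mathcal T^1$.*

**Proof** Take $B\mathcal A$ to be a torus. If $\mathfrak E$ is empty, then $\mathcal A$ is cyclic and $\dim E\le 3$, so both claims hold.

Otherwise choose a smooth family of hyperbolic metrics on the fibers. By (i), the geodesic representatives of the curves of $\mathfrak E$ form a union $C\subset E$ of oriented circle bundles. Their tangent vectors give a nowhere zero vertical vector field along $C$. Hence $e$ is the image of a relative Euler class
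$$\bar e=(\bar e_X)_X\in H^2(E,C)=\bigoplus_X H^2(E_X,\partial E_X).$$
Here $X$ runs over the components of $\mathbf S_{\mathfrak E}$, and $E_X$ is the bundle with fiber $X$ obtained by cutting along $C$.

By (ii), the monodromy of $E_X$ factors through $\mathbb Z$. So $E_X$ is pulled back from a bundle over a circle, whose total space is a $3$-manifold $N_X$. The Euler class relative to a vector field tangent to the boundary circles is natural, so $\bar e_X$ is pulled back from $H^2(N_X,\partial N_X)$. Since $H^4(N_X,\partial N_X)=0$, we get $\bar e_X^{\,2}=0$ for every $X$. Thus $\bar e^{\,2}=0$, and $e^2=0$.

Each component of $C$ is pulled back from an oriented circle bundle over a circle, and so has a section. The vertical tangent bundle is trivial along this section. A section together with such a trivialization lifts the monodromy to $\mathcal T^1$. ∎

The next two lemmas supply cycles on which the classes $\kappa_0$ and $\kappa_1$ are nonzero.

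Let $\mathbf S_1,\dots,\mathbf S_\ell$ be closed surfaces with disks $\Delta_i$, of genera $g_i$, where $\sum g_i\le g$. Embed the surfaces $\mathbf S_i\smallsetminus\operatorname{int}\Delta_i$ disjointly in $\mathbf S\smallsetminus\Delta$. This gives a homomorphism $\prod\mathcal T^1_{g_i}\to\mathcal T^1$. Extension by zero makes the $H^1(\mathbf S_i)$ mutually orthogonal subspaces of $H$.

**Lemma 2.1** *Let $r\ge1$, and let $v_j=\sum_i v_{ji}$ with $v_{ji}\in H^1(\mathbf S_i)$. The pullback of $\kappa_m(v_1,\dots,v_r)$ to $\prod\mathcal T^1_{g_i}$ is $\sum_i\kappa_m(v_{1i},\dots,v_{ri})$, the $i$th term coming from the $i$th factor.*

**Proof** Over the product, let $E_i\subset E$ be the subbundle with fiber $\mathbf S_i\smallsetminus\operatorname{int}\Delta_i$. The class $\tilde v_{ji}$ is the extension by zero of a class in $H^1(E_i,\partial E_i)$. Classes with different indices $i$ therefore have product zero. The product of $\tilde v_{1i}\cdots\tilde v_{ri}$ with $e^m$ depends only on the restriction of $e$ to $E_i$. Integrating over the fiber gives the formula. ∎

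The cycle in the next lemma is one of the truly nested cycles of Church and Farb [4], who evaluated $\kappa_0$ on them.

**Lemma 2.2** *Let $d\ge1$. On a surface of genus $d+2$ there are a BP cycle $z_d\in H_d(\mathcal T^1_{d+2})$ and first cohomology classes $y_1,\dots,y_{d+2}$, with all cup products $y_iy_j$ zero, such that*
$$\langle\kappa_0(y_1,\dots,y_{d+2}),z_d\rangle=\pm1,\qquad\langle\kappa_1(y_1,\dots,y_d),z_d\rangle=\pm2.$$

**Proof** Form the surface as a chain $X_0\cup\dots\cup X_d$. The ends $X_0$ and $X_d$ are two-holed tori, the other pieces are four-holed spheres, and $X_{j-1}\cap X_j=\mathfrak b_j\cup\mathfrak b_j'$. Put the disk in $X_d$. Let $z_d$ be the Abelian cycle of the maps $f_j=D_{\mathfrak b_j}D_{\mathfrak b_j'}^{-1}$. Represent the twists by standard twists in disjoint annuli, and use these commuting diffeomorphisms to build the bundle over the torus $T^d$. Let $t_1,\dots,t_d$ be the standard basis of $H^1(T^d)$.

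For $j\le d$, let $y_j$ be dual to a curve in $X_{j-1}\cup X_j$ crossing each of $\mathfrak b_j$ and $\mathfrak b_j'$ once. Choose these curves to be disjoint, and to miss a handle in each of $X_0$ and $X_d$. Let $a,b$ and $a',b'$ be dual to standard pairs of curves in these two handles, with $ab=a'b'=1$. Put
$$y_{d+1}=a+a',\qquad y_{d+2}=b-b'.$$
All products $y_iy_j$ vanish.

A point $x\in X_i$ outside the annuli defines a constant section $s_x$. If $\gamma$ is an arc from the center of the disk to $x$, the value of $s_x^*\tilde y_j$ on the $l$th circle is $\pm y_j(f_l(\gamma)-\gamma)$. The cycle $f_l(\gamma)-\gamma$ is homologous to $\pm\mathfrak b_l$ if $i<l$, and to zero otherwise. So for $j\le d$,
$$s_x^*\tilde y_j=\pm t_j\ \text{ if } i<j,\qquad s_x^*\tilde y_j=0\ \text{ if } i\ge j.$$
It follows that $s_x^*(\tilde y_1\cdots\tilde y_d)$ evaluates to a fixed sign when $x\in X_0$, and vanishes when $x$ lies in any other piece.

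The class $\tilde y_{d+1}\tilde y_{d+2}=\tilde a\tilde b-\tilde a'\tilde b'$ is Poincaré dual to the difference of a constant section in $X_0$ and one in $X_d$. This gives the first formula.

For the second, take a vector field with finitely many zeros that is the rotation field on each annulus. It is invariant under all the $f_j$. Thus $e$ is dual to the sum of the constant sections through its zeros, weighted by their indices. The indices in $X_0$ add up to $\chi(X_0)=-2$. ∎

## 3 Abelian Cycles in the Torelli Group

Kupers and Randal-Williams [11] described the algebraic part of the stable cohomology of $\mathcal T^1$, assuming finite dimensionality. Gaifullin [8, Theorems A–C] proved finite dimensionality and algebraicity. We need the following parts of the result. For $g\ge4k+4$:

* (a) $H^k(\mathcal T^1)$ is a finite-dimensional algebraic representation of $\mathrm{Sp}(2g,\mathbb Z)$. It is spanned by products of classes $\kappa_m(v_1,\dots,v_r)$ of positive degree.
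* (b) If $\{a_i\}$ and $\{a_i^\#\}$ are Poincaré dual bases of $H$, then in degrees at most $k$,
$$\sum_i\kappa_m(\mathbf v,a_i)\,\kappa_n(a_i^\#,\mathbf w)=\kappa_{m+n}(\mathbf v,\mathbf w),\qquad\sum_i\kappa_m(\mathbf v,a_i,a_i^\#)=\kappa_{m+1}(\mathbf v).$$
Also, the untwisted class $\kappa_2$ is zero.

Let $J\subset H^*(\mathcal T^1)$ be the ideal generated by all $\kappa_m(v_1,\dots,v_r)$ with $m\ge2$ and $r\ge0$.

For a finite-dimensional rational vector space $V$, let $P(V)$ be the free graded-commutative algebra on the spaces
$$Y_d=\Lambda^{d+2}V\oplus\Lambda^dV,\qquad d\ge1,$$
where $Y_d$ has degree $d$. A linear map $f\colon V\to H$ defines a ring homomorphism $f_*\colon P(V)\to H^*(\mathcal T^1)$, using $\kappa_0$ on the first summand of $Y_d$ and $\kappa_1$ on the second. Call $f$ *isotropic* if the cup product vanishes on its image.

The following lemma is a cohomological form of Lindell's lower bound [12]. The idea of multiplying nested cycles is his.

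**Lemma 3.1** *Let $k\ge1$ and $g\ge3k$, and let $p\in P^k(V)$ be nonzero. Then $f_*(p)$ is nonzero on some BP cycle, for some isotropic $f\colon V\to H$.*

**Proof** An isotropic map $f$ from $V$ to the first cohomology of the surface in Lemma 2.2 gives a functional $t=\langle f_*(\,\cdot\,),z_d\rangle$ on $P(V)$, zero outside degree $d$. Call it a *test of degree $d$*.

We claim that the tests of degree $d$ span the dual of $Y_d$. Suppose that they all annihilate $(\alpha,\beta)\in Y_d$. Rescaling $f$ shows that they annihilate $\alpha$ and $\beta$ separately. For $\varphi_1,\dots,\varphi_{d+2}\in V^*$, take $f=\sum\varphi_j\,y_j$. Lemma 2.2 gives
$$t(\alpha)=\pm(\varphi_1\wedge\dots\wedge\varphi_{d+2})(\alpha).$$
If $\varphi_{d+1}=\varphi_{d+2}=0$, it also gives $t(\beta)=\pm2(\varphi_1\wedge\dots\wedge\varphi_d)(\beta)$. Hence $\alpha=\beta=0$, proving the claim.

Now take tests $t_1,\dots,t_\ell$, given by maps $f_i$, whose degrees $d_i$ add up to $k$. Their surfaces have total genus $k+2\ell\le3k$, so they can be placed in $\mathbf S$ as in Lemma 2.1. The map $f=\sum f_i$ is isotropic, and $z=z_{d_1}\times\dots\times z_{d_\ell}$ is a BP cycle.

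Let $u_1,\dots,u_j$ be homogeneous generators of $P(V)$. By Lemma 2.1, $\langle f_*(u_1\cdots u_j),z\rangle$ is a signed sum over the ways of distributing the $u$'s among the $\ell$ factors. Each factor must receive at least one, since $d_i>0$. So the value is zero for $j<\ell$. For $j=\ell$ it is
$$\sum_{\sigma\in\mathfrak S_\ell}\pm\, t_1(u_{\sigma(1)})\cdots t_\ell(u_{\sigma(\ell)}),$$
with the Koszul signs. This is the usual pairing between the $\ell$th graded-symmetric powers of $\bigoplus Y_d$ and of its dual. It is nondegenerate in characteristic zero.

Choose $\ell$ to be the largest number of factors in a monomial occurring in $p$. By the claim, some choice of $t_1,\dots,t_\ell$ pairs nontrivially with the part of $p$ having $\ell$ factors. For that choice, $\langle f_*(p),z\rangle\ne0$. ∎

**Theorem 3.1** *Let $k\ge1$ and $g\ge4k+4$. For $u\in H^k(\mathcal T^1)$ the following are equivalent:*

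* (i) *$u$ restricts to zero on every Abelian subgroup of $\mathcal T^1$;*
* (ii) *$u$ vanishes on every BP cycle;*
* (iii) *$u\in J$.*

*Consequently $\mathrm{Ab}_k(\mathcal T^1)$ is spanned by BP cycles. The irreducible symplectic representation of highest weight $\lambda$ occurs in it as often as the Schur functor $S_\lambda V$ occurs in $P^k(V)$.*

**Proof** Theorem 2.1 shows that (iii) implies (i), and (i) clearly implies (ii).

By (a) and Zariski density, every $\mathrm{Sp}(2g,\mathbb Z)$-invariant subspace of $H^k(\mathcal T^1)$ is invariant under $\mathrm{Sp}(2g,\mathbb Q)$. Put $R=H^k(\mathcal T^1)/J^k$. Fix a Borel subgroup, let $L\subset H$ be the Lagrangian spanned by the positive weight vectors, and let $\iota\colon L\to H$ be the inclusion.

We first show that every highest weight vector of $R$ lies in the image of $\iota_*\colon P^k(L)\to R$. A product of classes $\kappa_0$ and $\kappa_1$ with $n$ arguments in all defines an equivariant map $H^{\otimes n}\to R$. By (a), the images of these maps span $R$.

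The space $H^{\otimes n}$ is the direct sum of its traceless tensors and the span of the tensors obtained by inserting $\sum a_i\otimes a_i^\#$ in two positions [6, §17.3]. By (b), a tensor of the second kind maps to a combination of products with $n-2$ arguments. Induction on $n$ shows that $R$ is a quotient of a direct sum of spaces of traceless tensors.

Every constituent of the traceless part of $H^{\otimes n}$ has highest weight $\lambda$ with $|\lambda|=n$, so its highest weight vectors lie in $L^{\otimes n}$. By complete reducibility, a highest weight vector of $R$ lifts to a sum of such vectors. This proves the assertion.

Let $N$ be the space of classes satisfying (ii). It is a subrepresentation containing $J^k$. Suppose that $N\neq J^k$. Taking a highest weight vector of $N/J^k$, we find a nonzero $p\in P^k(L)$ with $\iota_*(p)\in N$.

The injective isotropic maps $L\to H$ form one orbit of $\mathrm{Sp}(2g,\mathbb Q)$, so $f_*(p)\in N$ for all of them. An arbitrary isotropic map has its image in some Lagrangian $L'$, and the injective maps are Zariski dense in $\mathrm{Hom}(L,L')$. Therefore $f_*(p)\in N$ for every isotropic $f$. This contradicts Lemma 3.1, so (ii) implies (iii).

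The same argument shows that $P^k(L)\to R$ is injective. This map is $\mathrm{GL}(L)$-equivariant. Its image is fixed by the unipotent radical of the stabilizer of $L$, and contains all highest weight vectors of $R$. It therefore identifies the highest weight vectors of the two sides. Finally, $\mathrm{Ab}_k(\mathcal T^1)$ is dual to $R$, and symplectic representations are self-dual. ∎

**Corollary 3.1** *Let $g\ge4k+4$. Then $\mathrm{Ab}_k(\mathcal T^1)=H_k(\mathcal T^1)$ if and only if $k\le2$. In degree $3$ the quotient is isomorphic to $H$.*

**Proof** The only generator of $J$ of degree at most $2$ is the untwisted $\kappa_2$, which vanishes. So $J^k=0$ for $k\le2$, and $J^3=\{\kappa_2(v):v\in H\}$.

For $g\ge16$, the decomposition of $H^3(\mathcal T^1)$ in [11], restated in [8, §1.3], contains $H$. Every Schur functor in $P^3(V)$ has degree at least $3$, so this copy of $H$ lies in $J^3$. Thus $J^3\cong H$.

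Now let $k\ge4$. Choose $z\in H_3(\mathcal T^1_{16})$ and $v$ with $\langle\kappa_2(v),z\rangle\ne0$. Since $16+(k-1)\le g$, we may form $z\times z_{k-3}$. By Lemmas 2.1 and 2.2, the class $\kappa_2(v)\,\kappa_1(y_1,\dots,y_{k-3})\in J^k$ is nonzero on it. ∎

**Corollary 3.2** *Let $g\ge4k+4$. A class in $H^k(\mathcal T)$ vanishes on every Abelian subgroup if and only if its pullback to $\mathcal T^1$ lies in $J$. The space $\mathrm{Ab}_k(\mathcal T)$ is spanned by BP cycles.*

**Proof** By the last assertion of Theorem 2.1, $\mathrm{Ab}_k(\mathcal T)$ is the image of $\mathrm{Ab}_k(\mathcal T^1)$. Apply Theorem 3.1. ∎

**Remark** Lindell [12] bounded the weights occurring in the image of the BP cycles under the Johnson homomorphism. He deduced that BP cycles fail to span for a surface with a marked point, and expected a similar failure for a bordered surface. Theorem 3.1 shows that his lower bound is exact, and that Abelian subgroups with pseudo-Anosov components contribute nothing further in this range.

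## 4 Abelian Cycles in the Johnson Kernel

From now on $n=2g-3$. Bestvina, Bux and Margalit [1] proved that $\mathcal K$ has cohomological dimension $n$. Call the Abelian cycle of the twists about $n$ disjoint, pairwise nonisotopic, essential separating curves a *simple cycle*.

Gaifullin [7] showed that the span of the simple cycles contains a free $\mathbb Z[U]$-module of infinite rank. Spiridonov [13] found all relations among them, and asked whether they fail to generate $H_n(\mathcal K;\mathbb Z)$ for some $g\ge3$. We will show that they fail for every $g\ge3$, even after all other Abelian cycles are added. This takes three lemmas.

**Lemma 4.1** *The simple cycles span $\mathrm{Ab}_n(\mathcal K)$.*

**Proof** We examine the case of equality in Vautaw's count [14]. Let $\mathcal A\subset\mathcal K$ be Abelian of rank $n$, and take $\mathfrak E$ as in Section 2. Let $\mathfrak a_1,\dots,\mathfrak a_p$ be its separating curves, and let $m$ be the number of active components. A multitwist in $\mathcal K$ involves only separating curves [1, Appendix], so $n\le p+m$.

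Cutting along the $\mathfrak a_i$ alone gives $p+1$ surfaces, which we call *blocks*. If a block $Y$ contains $m_Y$ active components, then
$$-\chi(Y)\ge\max(1,2m_Y)\ge1+m_Y.$$
Summing gives $n\ge p+m$. So equality holds throughout, and each block has $(-\chi(Y),m_Y)$ equal to $(1,0)$ or $(2,1)$. The $m$ blocks of the second kind are four-holed spheres or two-holed tori. Every block contains at most one nonseparating curve of $\mathfrak E$.

Since $\mathcal A$ has rank $p+m$, it contains a nonzero power of each $D_{\mathfrak a_i}$. For each block $Y$ of the second kind, it also contains an element that is nontrivial on the active component of $Y$ and on no other component. This element is a mapping class supported in $Y$ times a multitwist. The multitwist cannot involve a nonseparating curve in another block, because it would then act nontrivially on the homology carried by that block.

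Removing the separating twists leaves an element $f_Y$ of the group $\mathcal K(Y)$ of classes in $\mathcal K$ supported in $Y$. The fundamental class of $\mathcal A$ is then a rational multiple of the Abelian cycle of the $D_{\mathfrak a_i}$ and the $f_Y$. That cycle is the image of a cross product under
$$\mathbb Z^p\times\prod_Y\mathcal K(Y)\to\mathcal K,$$
so it is linear in each $[f_Y]\in H_1(\mathcal K(Y))$. It now suffices to show that $\mathcal K(Y)$ is generated by separating twists supported in $Y$. Indeed, expansion then gives simple cycles and cycles with a repeated entry, and the latter vanish.

If $Y$ is a four-holed sphere, its mapping class group is generated by twists, and all its curves separate $\mathbf S$.

Suppose that $Y$ is a two-holed torus. Modulo boundary twists, the Birman exact sequence identifies the Torelli elements supported in $Y$ with a free group $F_2$, acting by pushing one boundary curve. Pushing along a simple nonseparating loop $\gamma$ gives a BP map with Johnson image $\pm\omega_1\wedge[\gamma]$, where $\omega_1$ belongs to the subsurface beyond that boundary curve. Both complementary subsurfaces of $Y$ have positive genus, so $\gamma\mapsto\omega_1\wedge[\gamma]$ embeds $H_1(F_2;\mathbb Z)$ in $U$.

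Hence $\mathcal K(Y)$ corresponds to $[F_2,F_2]$. This subgroup is normally generated by the loop around the other boundary curve. Up to boundary twists, pushing along that loop is a separating twist. ∎

Choose disjoint oriented curves $\mathfrak c_1,\dots,\mathfrak c_g$ with connected complement, and put $x=\sum[\mathfrak c_i]$. We use the *complex of cycles* $\mathcal B_x$ of [1]. Its vertices are the sums $\sum k_i\mathfrak e_i$ representing $x$, where the $k_i$ are positive integers and the $\mathfrak e_i$ are disjoint oriented curves with linearly independent homology classes. It is proved in [1] that $\mathcal B_x$ is contractible and that every cell $\sigma$ satisfies
$$\dim\sigma+\operatorname{cd}\mathcal K_\sigma\le n,$$
where $\mathcal K_\sigma$ is its stabilizer.

In the spectral sequence of the action [3, VII.7], we therefore have $E^1_{i,j}=0$ for $i+j>n$. No differential enters $E_{0,n}$, and so
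$$\bigoplus_{v}H_n(\mathcal K_v)\longrightarrow H_n(\mathcal K)\tag{1}$$
is injective, the sum running over the $\mathcal K$-orbits of vertices. The same spectral sequence underlies [7] and [13]. We write $W_v$ for the image of $H_n(\mathcal K_v)$.

Let $c=\sum\mathfrak c_i$. The stabilizer in $\mathcal M$ of all the oriented curves $\mathfrak c_i$ is a central extension of the pure mapping class group of the $2g$-punctured sphere by $\langle D_{\mathfrak c_1},\dots,D_{\mathfrak c_g}\rangle$. Complete the $[\mathfrak c_i]$ to a symplectic basis by classes $d_j$. An element $f$ of this stabilizer acts by
$$d_j\mapsto d_j+\sum_i\mu_{ij}(f)[\mathfrak c_i],$$
and each $\mu_{ij}$ is a homomorphism to $\mathbb Z$. Let $\Pi$ be the common kernel of $\mu_{11},\dots,\mu_{gg}$. These homomorphisms split off the central twists, so $\Pi$ is isomorphic to the pure mapping class group of the punctured sphere.

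We have $\mathcal K_c=\mathcal K\cap\Pi$. Put $Q=\Pi/\mathcal K_c$ and $U_c=\tau(\mathcal T\cap\Pi)$. Then $U_c$ is a normal subgroup of $Q$, and the $\mu_{ij}$ embed $Q/U_c$ in a free Abelian group. This quotient is infinite, as one sees from a twist about a curve disjoint from the $\mathfrak c_i$ in the class $[\mathfrak c_1]+[\mathfrak c_2]$.

In particular, $Q$ is poly-$\mathbb Z$. So $\mathbb Q[Q]$ is a Noetherian domain, and has a skew field of fractions $\mathbb D$, which is flat over it. The *rank* of a $\mathbb Q[Q]$-module is its dimension after extending scalars to $\mathbb D$.

**Lemma 4.2** *The $\mathbb Q[Q]$-module $W_c$ has rank at least $(2g-3)!$.*

**Proof** By (1), Shapiro's lemma and flatness, this rank is $\dim_{\mathbb D}H_n(\Pi;\mathbb D)$. Forgetting punctures one at a time exhibits $\Pi$ as an iterated extension of $n$ free groups, of ranks $2g-2,2g-3,\dots,2$. In the top degree, the Hochschild–Serre spectral sequences give
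$$H_n(\Pi;\mathbb D)\cong H_1\bigl(F_2;H_1(F_3;\cdots H_1(F_{2g-2};\mathbb D)\cdots)\bigr).$$

If $F_r$ acts $\mathbb D$-linearly on a finite-dimensional space $M$, then $H_1(F_r;M)$ is the kernel of a linear map $M^r\to M$. Its dimension is at least $(r-1)\dim M$. Applying this for $r=2g-2,\dots,2$ gives the bound. ∎

**Lemma 4.3** *We have $\mathrm{Ab}_n(\mathcal K)=\bigoplus_v\bigl(\mathrm{Ab}_n(\mathcal K)\cap W_v\bigr)$. The $\mathbb Q[Q]$-module $\mathrm{Ab}_n(\mathcal K)\cap W_c$ is generated by $(g-2)!$ elements.*

**Proof** The curves of a simple cycle cut $\mathbf S$ into pairs of pants and $g$ one-holed tori $T_1,\dots,T_g$. Write $x=\sum x_i$ with $x_i\in H_1(T_i;\mathbb Z)$. Each nonzero $x_i$ is a positive multiple $k_i[\mathfrak e_i]$ of the class of a curve in $T_i$. The twists defining the cycle fix the vertex $v=\sum k_i\mathfrak e_i$, so the cycle lies in $W_v$.

The first assertion now follows from Lemma 4.1 and the injectivity of (1). We also see that $\mathrm{Ab}_n(\mathcal K)\cap W_c$ is spanned by the simple cycles whose vertex lies in the $\mathcal K$-orbit of $c$. Conjugation by $\mathcal K$ does not change a homology class, so we may assume that $\mathfrak c_i\subset T_i$ for every $i$.

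The group $\Pi$ acts transitively on the systems of disjoint one-holed tori with $\mathfrak c_i\subset T_i$. Indeed, the classification of surfaces gives a mapping class that carries one system to another and fixes each oriented $\mathfrak c_i$. We can then move it into $\Pi$ using twists about the $\mathfrak c_i$.

Fix one such system. Let $\Gamma$ be the mapping class group, relative to the boundary, of the complementary $g$-holed sphere. It is generated by separating twists, so $\Gamma\subset\mathcal K_c$. The simple cycles belonging to this system lie in the image of $H_n(\Gamma)$.

The group $\Gamma$ is the product of $\mathbb Z^g$ and the pure mapping class group of the $g$-punctured sphere. The latter has dimension $g-3$ and top Betti number $(g-2)!$. Thus $\dim H_n(\Gamma)=(g-2)!$, as in [13]. The simple cycles of the fixed system therefore span a space of dimension at most $(g-2)!$, and its $Q$-translates span $\mathrm{Ab}_n(\mathcal K)\cap W_c$. ∎

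**Theorem 4.1** *Let $g\ge3$. The quotient*
$$H_{2g-3}(\mathcal K)\big/\mathrm{Ab}_{2g-3}(\mathcal K)$$
*contains a free $\mathbb Q[Q]$-module of rank $(2g-3)!-(g-2)!$, and a free $\mathbb Q[\mathcal T/\mathcal K]$-module of infinite rank. In particular, Abelian cycles do not generate $H_{2g-3}(\mathcal K;\mathbb Z)$.*

**Proof** The module $M=W_c/(\mathrm{Ab}_n(\mathcal K)\cap W_c)$ embeds in the quotient. By Lemmas 4.2 and 4.3, its rank is at least $(2g-3)!-(g-2)!$, which is positive for $g\ge3$. Elements of $M$ that become linearly independent over $\mathbb D$ generate a free $\mathbb Q[Q]$-module. This proves the first assertion.

Since $U_c$ has infinite index in $Q$, the module $M$ contains a free $\mathbb Q[U_c]$-module of infinite rank. The $\mathcal K$-orbits within the $\mathcal T$-orbit of $c$ are indexed by $U/U_c$. By (1) and the direct sum decomposition in Lemma 4.3, the corresponding translates of $M$ are independent in $H_n(\mathcal K)/\mathrm{Ab}_n(\mathcal K)$. So that quotient contains $\mathbb Q[U]\otimes_{\mathbb Q[U_c]}M$, and with it a free $\mathbb Q[U]$-module of infinite rank. ∎

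**Remark** These results do not settle the main finiteness problem for the Torelli group, namely whether $H_k(\mathcal T;\mathbb Z)$ is finitely generated throughout the range $g-1\le k\le2g-4$ left open in [8]. Nor do they determine $\mathrm{Ab}_k(\mathcal T)$ when $g<4k+4$, although Theorem 2.1 constrains it in every degree.
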